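# The second- and third-order coding rates of discrete memoryless channels with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order coding rate of every discrete memoryless channel with noiseless feedback. In particular, the timid/bold scheme of Wagner, Shende and Altuğ is optimal, which settles a question they left open. The remainder is O(log n) unless the maximal dispersion is zero. For regular channels, including all nonsingular binary-input channels, we also find the exact coefficient of log n. It exceeds the value 1/2 known without feedback precisely when the information variance differs between two capacity-achieving input letters.

## 1. Introduction

Let $W$ be a channel with finite alphabets and capacity $C$. Logarithms are natural. Let $M_{\rm fb}(n,\varepsilon)$ be the largest size of a length-$n$ code with noiseless feedback and average error probability at most $\varepsilon$.

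Let $\Pi$ be the set of capacity-achieving input laws and $Q$ their common output law. After deleting unreachable outputs, $Q>0$. Put
$$\zeta(x,y)=\log\frac{W(y|x)}{Q(y)}-C,\qquad v(x)=\operatorname{Var}[\zeta\mid X=x].$$
Always $\mathbb E[\zeta|x]\le0$. Let $\mathcal X_0$ be the set of letters with equality. Then $\Pi$ consists of the laws on $\mathcal X_0$ with output $Q$. Let $V_{\min},V_{\max}$ be the extreme values of $\sum_xP(x)v(x)$ over $\Pi$. We write $Wf(x)=\sum_yW(y|x)f(y)$ and $Qf=\sum_yQ(y)f(y)$.

Put $\sigma_+=\sqrt{V_{\min}}$ and $\sigma_-=\sqrt{V_{\max}}$. For $\sigma_->0$ define
$$F(x)=\begin{cases}\frac{2\sigma_-}{\sigma_++\sigma_-}\Phi(x/\sigma_-),&x\le0,\\[2pt] 1-\frac{2\sigma_+}{\sigma_++\sigma_-}\Phi(-x/\sigma_+),&x>0,\end{cases}\qquad \Theta(\varepsilon)=-F^{-1}(1-\varepsilon).$$
If $\sigma_+=0$, then $F(x)=1$ for $x>0$. If $V_{\min}=V_{\max}=V$, then $\Theta(\varepsilon)=\sqrt V\Phi^{-1}(\varepsilon)$.

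### Previous results

Without feedback, the $\sqrt n$ term is due to Strassen [2]; see also [3]. For nonsingular channels the next term is $\frac12\log n+O(1)$, by Polyanskiy [4, Cor. 54] and Tomamichel and Tan [5].

With feedback, Polyanskiy, Poor and Verdú [6] proved the same upper bound for weakly input-symmetric channels. Altuğ and Wagner [7] discovered that feedback can improve the $\sqrt n$ term. The best general results are those of Wagner, Shende and Altuğ [8, Thms. 2–4]:

* If $V_{\min}>0$, timid/bold coding achieves $nC+\sqrt n\,\Theta(\varepsilon)+o(\sqrt n)$.
* If $V_{\min}=V_{\max}>0$, this is optimal up to $o(\sqrt n)$.
* If $\min_xv(x)>0$, the same expression is an upper bound once $V_{\min},V_{\max}$ are replaced by $\min_xv(x),\max_xv(x)$.

These bounds differ in general, and [8] leaves the optimality of timid/bold coding open. To my knowledge, no channel with $V_{\min}=V_{\max}>0$ was known on which feedback improves the logarithmic term.

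### New results

**Theorem 1.** If $V_{\max}>0$, there is $K=K(W)$ such that for all $n\ge1$ and $\varepsilon\in(0,1)$,
$$\bigl|\log M_{\rm fb}(n,\varepsilon)-nC-\sqrt n\,\Theta(\varepsilon)\bigr|\le K\log\frac n{\varepsilon(1-\varepsilon)}.$$
If $V_{\max}=0$, then $\log M_{\rm fb}(n,\varepsilon)=nC+O(n^{1/3})$ for fixed $\varepsilon$.

Call $W$ *regular* if $\Pi=\{P\}$, the support of $P$ is $\mathcal X_0$, and $W$ is nonsingular, meaning that $\zeta(X,Y)$ is not a function of $Y$ under $P\times W$. For such a channel write $V=\sigma^2$ and $\xi=\zeta/\sigma$. Give $\mathcal H=\{f:Qf=0\}$ the inner product of $L^2(Q)$, and let $\mathcal K=\{f\in\mathcal H:Wf=0\text{ on }\mathcal X_0\}$.

Regularity makes the rows $W(\cdot|x)$, $x\in\mathcal X_0$, linearly independent. So there is a unique $h\in\mathcal K^\perp$ with
$$Wh=\frac{v-V}{2\sigma}\quad\text{on }\mathcal X_0.$$
Let $m(y)=\mathbb E[\xi|Y=y]$, and let $m_0$ be its projection on $\mathcal K$. Put $\beta=\|h\|$ and $r=\|m_0\|$. Nonsingularity gives $r\le\|m\|<1$.

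**Theorem 2.** For a regular channel and fixed $\varepsilon\in(0,1)$,
$$\log M_{\rm fb}(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\Gamma\log n+o(\log n),$$
where
$$\Gamma=\begin{cases}\frac12\bigl(\beta+\sqrt{1-r^2}\bigr)^2,&\beta\sqrt{1-r^2}\ge r^2,\\[2pt] \frac12\bigl(1+\beta^2/r^2\bigr),&\text{otherwise}.\end{cases}$$
In particular, $\Gamma>\frac12$ if and only if $v$ is not constant on $\mathcal X_0$.

For example, the Z-channel with crossover probability $1/2$ has $r=0$ and $\beta=\sqrt{2/5}\log2$. So $\Gamma\approx1.034$, more than twice the coefficient without feedback. For non-regular channels we do not determine the logarithmic coefficient.

### Method

The starting point is an idea of Seo and Lim [1] for joint communication and quickest change detection. They control a codeword's composition on *every window*, so that the log-likelihood sums in a CuSum test behave as they would for i.i.d. inputs. Their converse assumes this sliding-window typicality.

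It is also the property missing from the general converse in [8], but a feedback encoder need not have it. We therefore enforce it. We run CuSum statistics and sliding-window composition estimates on the outputs and build them into the auxiliary output law of the converse. An encoder then pays for every local departure from $\Pi$.

The function $F$ comes from McNamara's diffusion control problem [9], as in [8]. Input perturbations of order $n^{-1/2}$ appear in Moulin's analysis without feedback [10]. Our scheme for Theorem 2 applies such perturbations at every time scale, steered by a Kalman-type filter.

## 2. Preliminaries

A *strategy* is any causal, possibly randomized, rule for choosing inputs. The number of channel uses remaining is $t$. A prime denotes the value after one more use, so $t'=t-1$. The letters $K$ and $c'$ denote positive constants that may change from line to line.

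Let $B\ge1$ bound $|\zeta|$ wherever $W>0$. Under any strategy, Azuma's inequality bounds the conditional probability that the remaining $t$ values of $\zeta$ sum to at least $y>0$ by $e^{-y^2/(2B^2t)}$.

For a law $\tilde Q$ on output sequences put
$$S(\tilde Q)=\log\frac{\prod_iW(Y_i|X_i)}{\tilde Q(Y^n)}-nC.$$
The first lemma is the standard feedback form of the Verdú–Han and Shannon bounds; compare [8].

**Lemma 3.** (a) A feedback code with $M$ messages and error at most $\varepsilon$ satisfies $1-\varepsilon\le\mathbb P(S(\tilde Q)>y)+e^{nC+y}/M$.

(b) Suppose all conditional input laws of a strategy lie in $\Pi$. Then some code with $M$ messages has error at most $\mathbb P(\sum_i\zeta_i\le y)+Me^{-nC-y}$.

*Proof.* (a) On $\{S\le y\}$ bound the likelihood by $e^{nC+y}\tilde Q$, and sum over the disjoint decoding sets.

(b) Each message runs the strategy with its own random seed, its own past letters and the common outputs. Decode to a message whose sum exceeds $y$. For a wrong message with letters $\bar X_i$, the product $\prod_iW(Y_i|\bar X_i)/Q(Y_i)$ has mean one given $Y^n$. Apply Markov's inequality and the union bound, then fix the seeds. ∎

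**Lemma 4.** Let $\sigma_+>0$, $u(t,N)=F(N/\sqrt t)$ and $p=\partial_Nu$. Let $\sigma=\sigma_-$ if $N\le0$ and $\sigma=\sigma_+$ otherwise. For $t\ge2$, $|N|\le t$ and $|D|\le B+1$,
$$\frac{u(t-1,N+D)-u(t,N)}{p(t,N)}=D+\frac N{2t}\Bigl(1-\frac{D^2}{\sigma^2}\Bigr)+O\Bigl(\frac{N^2}{t^2}+\frac1t\Bigr).$$
If $\sigma_+=\sigma_-$, the error term equals
$$\Bigl(\frac{D^3}{6\sigma^2}-\frac D2\Bigr)\Bigl(\frac{N^2}{\sigma^2t^2}-\frac1t\Bigr)+O\bigl(|N/t|^3+t^{-3/2}\bigr).$$

*Proof.* We have $u_t=-Np/(2t)$ and $u_{NN}=-Np/(\sigma^2t)$, both continuous at $N=0$. For $N\ne0$,
$$\sigma^2u_{NNN}=2u_{Nt}=\Bigl(\frac{N^2}{\sigma^2t^2}-\frac1t\Bigr)p,$$
and $u_{tt}$, $u_{NNt}$, $u_{NNNN}$ are $O((|N/t|^3+t^{-3/2})p)$. The gradient of $\log p$ is bounded between the two points. Apply Taylor's formula with integral remainder. ∎

## 3. Proof of Theorem 1

**Proposition 5.** Let $V_{\max}>0$. There are $K_0,\delta_0>0$ and output laws $Q_n$ with the following property. For large $n$ and $|y|\le\delta_0n$, put $E=K_0(y^2/n+\log n)$. Then:

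(a) every strategy has $\mathbb P(S(Q_n)>y)\le F((-y+E)/\sqrt n)$;

(b) some strategy with conditional input laws in $\Pi$ has $\mathbb P(\sum_i\zeta_i>y)\ge F((-y-E)/\sqrt n)$.

*Proof.* Assume $\sigma_+>0$ until Step 5.

**Step 1: two CuSum statistics.** The linear program defining $V_{\max}$ has dual $\min\{Qf:Wf\ge v\text{ on }\mathcal X_0\}$, and similarly for $V_{\min}$. Centering and scaling the dual solutions gives $h_\pm$ with $Qh_\pm=0$ and
$$Wh_-+\frac12-\frac v{2\sigma_-^2}\ \ge\ 0\ \ge\ Wh_++\frac12-\frac v{2\sigma_+^2}\quad\text{on }\mathcal X_0.\tag{1}$$

Fix a small $\rho\in(0,1)$. Start $\theta=(\theta_-,\theta_+)$ at zero. For each sign $s$, let $\theta_s'$ be the projection of $\theta_s+h_s(Y)/t$ onto $[0,\rho]$ if $s=-$, and onto $[-\rho,0]$ if $s=+$. Let $H_0\ge1$ bound $|h_\pm|$ and put $c_0=1/(8H_0^2)$. Define $Q_n$ by the conditional laws
$$Q(y)\bigl(1+c_0\theta_-h_-(y)+c_0\theta_+h_+(y)\bigr).$$

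Projection does not increase absolute values, so
$$t'\theta_s'^2\le t\theta_s^2-\theta_s^2+2\theta_sh_s(Y)+K/t.$$
Telescoping, as in the analysis of online gradient descent, gives $\sum\theta_sh_s(Y)\ge\frac12\sum\theta_s^2-K\log n$. Use $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$. With $c_1=c_0/4$ we obtain, on every path,
$$S(Q_n)\le\sum_{\text{steps}}\bigl(\zeta-c_1|\theta|^2\bigr)+K\log n.\tag{2}$$

**Step 2: a supermartingale.** For constants $\kappa,\lambda$, let $z'=z+\zeta-c_1|\theta|^2-\lambda/t$. Let $s(z)=-$ for $z\le0$ and $s(z)=+$ otherwise. Put
$$b=z+5\kappa z^2/t,\qquad N=z+\kappa z^2/t+\theta_{s(z)}b,\qquad U=u(t,N).$$
Write $w=z/t$ and $d=|w|+|\theta|+t^{-1/2}$. We choose $\kappa$, then $\lambda$, then $\rho$, and consider large $t$ with $|w|\le\rho^3$. There $z$, $b$ and $N$ have the same sign.

With $s=s(z)$, we claim
$$\theta'_{s(z')}b'\le(\theta_s+h_s(Y)/t)\,b'+O(1/t+d^3).$$
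If the sign changes, the left side is nonpositive, $\theta_sb'\ge0$, and $b'=O(1)$. If it does not change, projection at $0$ only lowers the product. Projection at $\pm\rho$ changes the product by $O(|b'|/t)=O(\rho^3+1/t)$, and occurs only when $d\ge\rho/2$. This proves the claim.

Since $z'^2/t'-z^2/t=2w\zeta+w^2+O(1/t)+O_\lambda(d^3)$, we get $N'\le N+D$ with
$$D=(1+\theta_s+2\kappa w+10\kappa\theta_sw)\zeta+(w+5\kappa w^2)h_s(Y)+\kappa w^2-c_1|\theta|^2-\frac\lambda t+O_\kappa(1/t)+O_{\kappa,\lambda}(d^3).$$
Also $N/t=w+\kappa w^2+\theta_sw+O_\kappa(d^3)$.

Apply Lemma 4 and the monotonicity of $u$. If the input $x$ is outside $\mathcal X_0$, the drift is negative, because $\mathbb E[\zeta|x]$ is bounded away from zero and all other terms are small. If $x\in\mathcal X_0$, collecting terms gives
$$\begin{aligned}\frac{\mathbb E[U'-U|x]}p\le{}&(w+5\kappa w^2)\Bigl(Wh_s(x)+\frac12-\frac{v(x)}{2\sigma_s^2}\Bigr)-\kappa w^2-c_1|\theta|^2-\frac\lambda t\\&+K(|\theta||w|+w^2)+K_\kappa/t+K_{\kappa,\lambda}d^3,\end{aligned}$$
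where $K$ does not depend on $\kappa$ or $\lambda$. The first term is nonpositive by (1). The rest is nonpositive if $\kappa$ is large, then $\lambda$ is large, and then $\rho$ is small and $t$ large. So $U$ is a supermartingale in this region, under every strategy.

**Step 3: proof of (a).** Let $L=\lceil K_1(y^2/n+\log n)\rceil$. Stop at the first time $T$ at which $|z|>\rho^3t$ or $t=L$. Take $z_0=-y+(B+1)L+K\log n$ with $K$ large. By (2), the event $S(Q_n)>y$ implies
$$z_T+\sum_{i>T}\zeta_i>(B+1)L.$$
This is impossible if $t=L$ and $|z_T|\le\rho^3L$. After an exit below, its conditional probability is at most $e^{-c'L}$. At an exit above, $U_T\ge1-e^{-c'L}$. Hence
$$\mathbb P(S(Q_n)>y)\le F(x_0)+e^{-c'L},\qquad x_0=(z_0+\kappa z_0^2/n)/\sqrt n.$$

Shifting $x_0$ by $n^{-1/2}$ changes $F$ by at least $n^{-1/2}e^{-K(1+x_0^2)}$, and $x_0^2\le K(y^2+L^2)/n$. Choose $K_1$ large, and then $\delta_0$ so small that $L/n$ is small and $|z_0|\le\rho^3n$. The shift then absorbs $e^{-c'L}$, proving (a).

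**Step 4: proof of (b).** Let $z'=z+\zeta+\lambda/t$. Draw the input from a law in $\Pi$ with variance $\sigma_{s(z)}^2$; this is timid/bold coding. Put $U=u(t,z-\kappa z^2/t)$. The expansion of Step 2, averaged over the input, gives
$$\mathbb E[U'-U]/p=\kappa w^2+\lambda/t+O(w^2)+O_\kappa(1/t)+O_{\kappa,\lambda}(d^3)\ge0.$$

Stop as before, and afterwards use a law of variance $V_{\min}$. Take $z_0=-y-K(L+\log n)$. At an exit below, $U_T\le e^{-c'L}$. In every other case $\sum_i\zeta_i>y$ with conditional probability at least $1-e^{-c'L}$. So $\mathbb P(\sum_i\zeta_i>y)\ge U_0-e^{-c'L}$, and we finish as in Step 3.

**Step 5: the case $\sigma_+=0$.** Use $u=\Phi(N/(\sigma_-\sqrt t))$ and $h_+=0$.

In (a), also stop as soon as $z>0$. Then $U_T\ge\frac12$ at an exit above, and the bound becomes $2U_0+e^{-c'L}$. This suffices because $F(x)=\min\{1,2\Phi(x/\sigma_-)\}$.

In (b), the zero-variance law gives $\zeta=0$ surely, which handles $y<0$. For $y\ge0$, also stop as soon as $z>-B-1$. Then $U_T\le\frac12$ always, and the bound becomes $2U_0-2e^{-c'L}$. ∎

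**Proof of Theorem 1.** Let $V_{\max}>0$, $\eta=\varepsilon(1-\varepsilon)/n$ and $\Lambda=-\log\eta$. Gaussian tail estimates give $\Theta(\varepsilon)^2\le K\Lambda$ and, for $n\ge4$, $|\Theta(\varepsilon\pm2\eta)-\Theta(\varepsilon)|\le K/n$.

If $n$ is bounded or $\Lambda$ exceeds a small constant times $n$, the theorem follows from $1\le M_{\rm fb}\le|\mathcal Y|^n/(1-\varepsilon)$. Otherwise apply Proposition 5 at $y_\pm=\sqrt n\,\Theta(\varepsilon\pm2\eta)\pm K\Lambda$, with $K$ large. Lemma 3 gives
$$\lfloor\eta e^{nC+y_-}\rfloor\le M_{\rm fb}(n,\varepsilon)\le e^{nC+y_+}/\eta.$$

Now let $V_{\max}=0$. Lemma 3(b) with $y=-1$ gives the lower bound $nC-O(1)$. By duality there is $f$ with $Qf=0$ and $Wf\ge v$ on $\mathcal X_0$. Put $\delta=n^{-1/3}$ and $Z=\zeta-\log(1+\delta f(Y))$. On $\mathcal X_0$,
$$\mathbb E[Z|x]\le-\delta v(x)+K\delta^2,\qquad\mathbb E[Z^2|x]\le2v(x)+K\delta^2.$$
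Thus $\mathbb E[e^{\delta Z/2}|x]\le1+K/n$. For large $n$ this also holds outside $\mathcal X_0$. So $\tilde Q=(Q(1+\delta f))^n$ has $\mathbb P(S(\tilde Q)>y)\le Ke^{-\delta y/2}$, and Lemma 3(a) applies with $y=O(n^{1/3})$. ∎

## 4. A drift identity for regular channels

From now on $W$ is regular. Define
$$J(s)=\beta\sqrt{s-r^2s^2}+\tfrac s2(\beta^2-r^2),\qquad0\le s\le1.$$
Then $\Gamma=\frac12+\max J$. This is clear if $\beta=0$. If $\beta>0$, then $J$ is strictly concave with maximizer $s^*=\min\{1,\beta^2/(r^2(\beta^2+r^2))\}$, and substitution gives the two cases of Theorem 2.

Suppose $\beta>0$ and fix $s\in(0,1)$. Put
$$\nu=\frac{\sqrt{s-r^2s^2}}\beta,\qquad g=-h-m_0,\qquad k=sm_0-\nu h,\qquad G=\frac{k-m}{1-s}.$$
Then $\|k\|^2=s$ and $\|g\|^2=\beta^2+r^2$. Writing $J=J(s)$, we also have
$$\begin{gathered}a:=\langle k,g\rangle=\nu\beta^2-sr^2,\qquad c:=\frac{dJ}{ds}=\frac{1-2sr^2}{2\nu}+\frac{\beta^2-r^2}2,\qquad J-sc=\frac s{2\nu},\\ \chi:=1+2\langle k,G\rangle=\frac{\mathbb E(\xi-k(Y))^2}{1-s},\qquad\gamma:=(1-s)\|G\|^2=\chi-\frac{1-\|m\|^2}{1-s}<\chi.\end{gathered}\tag{3}$$

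Consider the recursions
$$z'=z+\zeta-\log(1+\theta g(Y))-\frac\lambda t,\qquad\theta'=\theta+\frac{k(Y)-a\theta}t.\tag{4}$$
Put $\omega=z/(\sigma t)$, $e=\omega-\theta$ and $d=|\omega|+|\theta|+t^{-1/2}$, and assume $d$ is small. From here on exponentials are written $\exp$, and we omit the argument $Y$.

We use the following rule repeatedly. Let $f$ be a quadratic form and $\mathbf x=O(d)$. If $\mathbf x'=\mathbf x+(\mathbf b_0+\mathbf b_1+O(d^2))/t$ with $\mathbf b_0=O(1)$ and $\mathbf b_1=O(d)$, then
$$t'f(\mathbf x')-tf(\mathbf x)=\nabla f\cdot\mathbf b_0+\bigl[\nabla f\cdot\mathbf b_1-f(\mathbf x)+f(\mathbf b_0)/t\bigr]+O(d^3).\tag{5}$$
The pair $(\mathbf b_0,\mathbf b_1)$ is $(\xi,\ \omega-\theta g/\sigma)$ for $\omega$, and $(k,-a\theta)$ for $\theta$.

**Lemma 6.** Let $q=\alpha e^2+A\omega^2$ and $U=u(t,z+tq)$. For $x\in\mathcal X_0$,
$$\mathbb E[U'-U|x]/p=W\varphi(x)+R_x+O(d^3),\qquad\varphi=-2\alpha ek-\theta g-\omega h.$$
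Here $R_x$ is a quadratic form in $(\omega,\theta)$ plus a multiple of $1/t$, with coefficients affine in $(\alpha,A,\lambda)$. With $\mu=\sigma\mathbb E\xi^3/6$, its average under $P$ is
$$\begin{aligned}\bar R={}&\tfrac12\theta^2\|g\|^2+\omega\theta\langle m,g\rangle+(A-\mu)(1/t-\omega^2)-\lambda/t\\&+\alpha\bigl[-e^2+2a\theta e+2\omega e\langle m,k\rangle+\chi(1-s)/t\bigr].\end{aligned}\tag{6}$$
For $\alpha=\alpha_0:=1/(2\nu)$ we have $\varphi\in\mathcal K$ and
$$\bar R=-ce^2+(A-A_0)(1/t-\omega^2)+\frac{J+(1-s)c-\lambda}t,\tag{7}$$
where $A_0=\mu-\langle m,h\rangle+(\beta^2-r^2)/2$.

*Proof.* View $q$ as a function of $(\omega,\theta)$. By (5), the increment of $z+tq$ is $D^\circ=\zeta+D_1+D_2+O(d^3)$, where
$$D_1=-\theta g+q_\omega\xi+q_\theta k,$$
$$D_2=\tfrac12\theta^2g^2-q+q_\omega(\omega-\theta g/\sigma)-a\theta q_\theta+(q(\xi,k)-\lambda)/t.$$
Lemma 4 gives, up to $O(d^3)$,
$$\frac{U'-U}p=\zeta+\Bigl[D_1+\frac{\sigma\omega}2(1-\xi^2)\Bigr]+\Bigl[D_2+\frac q2(1-\xi^2)-\omega\xi D_1+\sigma\Bigl(\frac{\xi^3}6-\frac\xi2\Bigr)\Bigl(\omega^2-\frac1t\Bigr)\Bigr].$$
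The first bracket has conditional mean $W\varphi(x)$. Define $R_x$ as the conditional mean of the second. Averaging, with $\mathbb E[\xi f(Y)]=\langle m,f\rangle$ and $q_\theta=-2\alpha e$, gives (6).

For $\alpha=\alpha_0$ we get $\varphi=(\theta-es/\nu)m_0$. Substitute $\langle m,g\rangle=-\langle m,h\rangle-r^2$, $\langle m,k\rangle=sr^2-\nu\langle m,h\rangle$ and $\theta=\omega-e$ into (6). The result is
$$-ce^2+\frac{\beta^2-r^2}2\omega^2+\frac{1+s-2sr^2}{2\nu t}+(A-\mu+\langle m,h\rangle)\Bigl(\frac1t-\omega^2\Bigr)-\frac\lambda t,$$
which equals (7) by (3). ∎

## 5. The converse of Theorem 2

If $\beta>0$, fix $s\in(0,s^*)$, so that $c>0$ and $J>0$. Put $\lambda_0=J+(1-s)c$. Then $\lambda_0\to\max J$ as $s\uparrow s^*$.

If $\beta=0$, take instead $g=k=0$, $\theta\equiv0$, $a=\alpha_0=c=\lambda_0=0$ and $A_0=\mu$. The proof of Lemma 6 gives $\varphi=0$ and (7), with $\lambda_0$ in place of $J+(1-s)c$.

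It suffices to prove the upper bound with coefficient $\frac12+\lambda_0+2\delta$ for each $\delta>0$.

**The state.** Let $L=\lceil\log^2n\rceil$. Choose $K_1>0$ with $A_0+K_1-1\ge2K_0V$, where $K_0$ comes from Proposition 5. For $t\ge L$ set
$$b_t=K_1\sqrt{L/t},\qquad q=\alpha_0e^2+(A_0+\delta+b_t)\omega^2,\qquad\lambda_t=\lambda_0+2\delta+b_t.$$
Let $R_x$ be as in Lemma 6 with these parameters. Let $\tau>0$ be small and $\rho=\tau^2$. In the drift computation below, implied constants do not depend on $\tau$.

By linear independence of the rows, for each $x\in\mathcal X_0$ there is $f_x\in\mathcal H$ with $Wf_x(\tilde x)=\mathbf 1\{\tilde x=x\}-P(x)$ on $\mathcal X_0$. Starting from zero, define
$$\eta_x'=\eta_x+(f_x(Y)-\eta_x/\tau^2)/t.$$
Thus $\eta/\tau^2$ estimates how far the input composition is from $P$ on a sliding window of length about $\tau^2t$. For large $n$ it is a convex combination of bounded vectors, so $|\eta|=O(\tau^2)$.

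Start $\theta$ at zero and update it as in (4), followed by projection onto $[-\rho,\rho]$. Put $\Delta=\theta g+\tau\sum_x\eta_xf_x$, and define
$$z'=z+\zeta-\log(1+\Delta(Y))-\lambda_t/t,$$
$$N=z+tq+\tfrac\tau2t|\eta|^2-t\sum_x\eta_xR_x,\qquad U=u(t,N).$$

**The drift.** Suppose $t>L$ and $|\omega|\le\rho^3$, so that $d=O(\tau^2)$. Put $\mathcal E=d^3+d|\eta|+|\eta|^2+\tau d^2$. Compared with Lemma 6, the increment of $N$ has five changes.

1. The modified logarithm adds $-\tau\sum_x\eta_xf_x+O(\mathcal E)$.
2. The term $\frac\tau2t|\eta|^2$ adds at most $\tau\sum_x\eta_xf_x-|\eta|^2/\tau+O(\tau/t)$.
3. The last term of $N$ adds $-\sum_xf_xR_x+O(\mathcal E)$. Indeed, the increment of $tR_x$ is $O(d)$, and $\eta_xR_x/\tau^2=O(d|\eta|)$.
4. The variation of $b_t$ adds $b_t\omega^2/2+O(d^3)$.
5. Projecting $\theta$ decreases $\theta^2$, so it increases $tq$ by at most $O(|\omega'|)$. It occurs only when $d\ge\rho/2$, so this is $O(d^3)$.

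Therefore
$$N'-N\le D^\circ+\tfrac12b_t\omega^2-\sum_xf_xR_x-|\eta|^2/\tau+O(\mathcal E).$$
Also $N/t=\sigma\omega+q+O(\mathcal E)$. In Lemma 4, these changes affect all terms other than the leading $D$ by $O(\mathcal E)$.

For an input $x\in\mathcal X_0$ we have $W\varphi(x)=0$, and $\sum_{\tilde x}f_{\tilde x}R_{\tilde x}$ has conditional mean $R_x-\bar R$. So (7) gives
$$\frac{\mathbb E[U'-U|x]}p\le-ce^2-\delta\omega^2-\frac\delta t-\frac{|\eta|^2}\tau+K\mathcal E.$$
The first three terms are at most $-c'd^2$. Hence the right side is nonpositive for small $\tau$. Inputs outside $\mathcal X_0$ again have negative drift. Fix such a $\tau$. Then $U$ is a supermartingale up to the first time $T$ at which $|\omega|>\rho^3$ or $t=L$.

Since $|\sum_x\eta_xR_x|\le K\tau^2(\omega^2+e^2+1/t)$, for small $\tau$ we also have
$$N\ge z+(A_0+b_t-1)t\omega^2-1.\tag{8}$$

**The output law.** The function $\Delta$ depends only on past outputs. For $0\le j\le n-L$, let $Q^{(j)}$ use the conditional laws $Q(1+\Delta)$ for $j$ steps, and $Q$ afterwards. Let $Q^\star$ use $Q(1+\Delta)$ for $n-L$ steps, followed by the law $Q_L$ of Proposition 5. Let $\tilde Q$ give weight $\frac12$ to $Q^\star$ and divide the rest equally among the $Q^{(j)}$.

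Put $z_0=-y$ and $H=(K_0+1)\log L$. Consider the event
$$\mathcal S=\Bigl\{S(\tilde Q)>y+\sum_{t=L+1}^n\frac{\lambda_t}t+H+\log2\Bigr\}.$$
Let $S_L$ be the statistic $S(Q_L)$ of the last $L$ uses. Comparing $\tilde Q$ with its components shows that $\mathcal S$ implies both
$$z_T+\sum_{i>T}\zeta_i>-\log n\qquad\text{and}\qquad z_{n-L}+S_L>H.$$

We bound the conditional probability of $\mathcal S$ at time $T$.

* After an exit below, it is at most $\exp(-c'L)$, by the first inequality and Azuma's bound.
* At an exit above, (8) gives $U_T\ge1-\exp(-c'L)$.
* Otherwise $t=L$ and, $\rho$ being small, $|H-z|\le\delta_0L$. Proposition 5(a) bounds it by
$$\Phi\Bigl(\frac{z-H+K_0(2z^2/L+2H^2/L+\log L)}{\sigma\sqrt L}\Bigr).$$
This is at most $U_T$, by (8) and the choice of $K_1$.

Thus $\mathbb P(\mathcal S)\le U_0+o(1/n)$. Take $y=\sigma\sqrt n\,\Phi^{-1}(\varepsilon)+\log L$. Then $N_0=-y+O(1)$, so $\mathbb P(\mathcal S)\le1-\varepsilon-n^{-1/2}$ for large $n$. Since $\sum_{t>L}b_t/t=O(1)$, Lemma 3(a) yields
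$$\log M_{\rm fb}\le nC+\sigma\sqrt n\,\Phi^{-1}(\varepsilon)+(\tfrac12+\lambda_0+2\delta)\log n+O(\log\log n).\qquad∎$$

## 6. Achievability in Theorem 2

For a regular channel, $nC+\sqrt{nV}\Phi^{-1}(\varepsilon)+\frac12\log n+O(1)$ is achievable without feedback [4, Cor. 54]. This covers $\beta=0$. For $\beta>0$ we achieve the coefficient $\frac12+J(s)$ for each $s\in(0,1)$, which suffices.

### 6.1 The code

Put
$$\ell=\log n,\qquad L=\lceil\ell^{20}\rceil,\qquad\lambda=J,\qquad z_0=-\sigma\sqrt n\,\Phi^{-1}(\varepsilon)+\ell^{3/4}.$$

The statistic $\theta$ is common to all messages. It starts at zero, follows (4), and stops when $t=L$ or $|\theta|>\ell^2/\sqrt t$. Let $\tilde\Lambda$ be the product of the factors $1+\theta g(Y)$ over its steps.

Each message has its own letters and its own score $z$, which starts at $z_0$ and follows (4). The logarithm is omitted once $\theta$ has stopped, and $\lambda/t$ is omitted when $t\le L$. The score of a wrong message may become $-\infty$. A message is *active* until the first time $T$ at which $\theta$ stops or its own $\omega$ satisfies $|\omega|>\ell/\sqrt t$.

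The function
$$\pi=\theta g+eG+\omega m$$
has projection $(-\theta-e+\omega)m_0=0$ on $\mathcal K$. The map $\psi\mapsto\mathbb E[\psi(X)|Y]$ on mean-zero functions is the adjoint of $W$, so its range is $\mathcal K^\perp$. Hence there is a mean-zero $\psi$, linear in $(\omega,\theta)$, with $\mathbb E[\psi(X)|Y]=\pi$.

An active message draws its next letter from $P(1+\psi)$. An inactive one draws from $P$. Messages use independent seeds, which we fix at the end to get a deterministic code.

A message *survives* if at time $T$ we have $t=L$ and neither the bound on $\theta$ nor that on $\omega$ is violated. A survivor is *central* if $L(\omega^2+e^2)\le\ell^{2/3}$ at that time. Call a message

* *strong* if $z_n>\ell^6$;
* *weak* if it is a central survivor and $z_n>0$.

The decoder outputs a strong message if there is one, and otherwise a weak one.

Up to time $T$ we have $d=O(\ell^2/\sqrt t)$. Summing over those steps,
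$$\sum d^3=o(1),\qquad\sum d^2=O(\ell^5).\tag{9}$$

### 6.2 The transmitted message

Let $\Psi=t^{-1/2}\exp(-t\omega^2/2)$. By (5),
$$(1+\psi(X))\Psi'/\Psi=1+l_1+l_2+O(d^3),\tag{10}$$
where
$$l_1=\psi(X)-\omega\xi,\qquad l_2=\tfrac12(\omega^2-1/t)(\xi^2-1)+\omega\theta g/\sigma-\omega\psi(X)\xi.$$
Under $P\times W$ both have mean zero, and
$$\mathbb E[l_1|Y]=\theta g+eG,\qquad\mathbb E[\xi l_1]=-\omega.\tag{11}$$
By (9) and (10), $\mathbb E\Psi_{i\wedge T}\le K/\sqrt n$ for every $i$.

Next let $\Psi^\delta=\Psi\exp(\delta t(\omega^2+e^2))$. By (5), (10) and (11), its expected one-step ratio is
$$1+\delta\bigl[-\omega^2-\chi e^2+(1+\chi(1-s))/t\bigr]+O(\delta^2(\omega^2+e^2))+O(d^3).$$
Fix $\delta>0$ small. Since $d^3\le1/t$, this ratio exceeds one only when $t(\omega^2+e^2)\le K$, and then by at most $K/t$. So the expected increment of $\Psi^\delta$ is at most $K\Psi/t$, and
$$\mathbb E\Psi^\delta_T\le K\ell/\sqrt n.\tag{12}$$

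Now apply Lemma 6 with $A=A_0$ and $\alpha=\alpha_0-c/\chi$. Under the input law $P(1+\psi)$, the drift of $U$ divided by $p$ is $\langle\varphi,\pi\rangle+\bar R+O(d^3)$. By (6) and (7),
$$\langle\varphi,\pi\rangle+\bar R=-\bigl(c+(\alpha-\alpha_0)\chi\bigr)\Bigl(e^2-\frac{1-s}t\Bigr)=0.$$
Since $tq=O(\ell^4)$, we have $p\le K\Psi$. Hence (9) gives $\mathbb EU_T=U_0+o(n^{-1/2})$.

We compare $U_T$ with the conditional probability that the message is strong or weak.

* **The bound on $\theta$ fails.** Then $\Psi_T^\delta\ge\exp(c'\ell^4)$. By (12) this has probability $o(1/n)$.
* **Otherwise, $\omega$ exits below.** Then $U_T=o(1/n)$.
* **Otherwise, $\omega$ exits above.** Then $z_T\ge\sigma\ell\sqrt t\ge\sigma\ell^{11}$, and later inputs are i.i.d. with law $P$. The remaining $\zeta$'s sum to at least $-z_T/2$ with probability $1-o(1/n)$. The remaining product in $\tilde\Lambda$ has mean one, so it is at most $n^2$ with probability at least $1-n^{-2}$. Thus the message is strong with probability $1-o(1/n)$.
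* **The message survives.** Then $z_n=z_T+\Xi$, where $\Xi$ is a sum of $L$ i.i.d. copies of $\zeta$.

In the last case we use Cramér's theorem [11, Ch. VIII]. For bounded i.i.d. summands and $|x|\le L^{1/6}$, it implies
$$|\mathbb P(\Xi>-\sigma\sqrt L\,x)-\Phi(x)|\le KL^{-1/2}(1+x^2)\exp(-x^2/2).$$
Consequently, for $0\le y\le\ell^6$,
$$|\mathbb P(z_n>y\mid\text{past})-U_T|\le K\bigl(1+y+L(\omega^2+e^2)\bigr)\Psi_T.$$
For central survivors take $y=0$; the expected error is $O(\ell^{2/3}/\sqrt n)$. For other survivors take $y=\ell^6$; by (12) the expected error is at most $K\ell^7\exp(-\delta\ell^{2/3})/\sqrt n$.

Since $U_0\ge1-\varepsilon+c'\ell^{3/4}/\sqrt n$, we conclude that for large $n$
$$\mathbb P(\text{the transmitted message is strong or weak})\ge1-\varepsilon+n^{-1/2}.\tag{13}$$

### 6.3 A wrong message

Bars denote the quantities of one wrong message. Let $\Lambda$ and $\bar\Lambda$ be the products of $1+\psi(X)$ and $1+\bar\psi(\bar X)$ over the respective active steps. Let $\mathbb E_0$ refer to i.i.d. triples with law
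$$P(x)W(y|x)\,P(\bar x)W(y|\bar x)/Q(y).$$
Under it, $X$ and $\bar X$ are conditionally independent given $Y$, and each forms with $Y$ a pair of law $P\times W$.

Put $I=nC-z_0+J\sum_{t=L+1}^n1/t$. The definition of the score gives $\prod_iW(Y_i|\bar X_i)/Q(Y_i)=\tilde\Lambda\exp(I+\bar z_n)$. So for any event $\mathcal A\subset\{\bar z_n>-\infty\}$,
$$\mathbb P(\mathcal A)=\exp(-I)\,\mathbb E_0\Bigl[\frac{\Lambda\bar\Lambda}{\tilde\Lambda}\exp(-\bar z_n);\mathcal A\Bigr].\tag{14}$$
Each step of $\Lambda\bar\Lambda/\tilde\Lambda$ has conditional mean $1+O(\ell^4/t)$. Therefore
$$\mathbb P(\text{the wrong message is strong})\le\exp(-I-\ell^6+K\ell^5).\tag{15}$$

It remains to bound the probability that both messages are weak. We use a Mehler-type kernel. Put $e_\pm=(e\pm\bar e)/\sqrt2$ and
$$f(e,\bar e)=f_+e_+^2+f_-e_-^2,\qquad f_\pm=\frac{\pm\gamma}{2(1-s)(\chi\pm\gamma)}.$$
This is well defined because $\gamma<\chi$. While both messages are active, let
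$$Z=\frac{\Lambda\bar\Lambda}{\tilde\Lambda}\,\Psi\bar\Psi\,\exp(tf),$$
with the products taken up to the current time. Include $|\bar\omega|$ in $d$.

By (10) and (11), the one-step ratio of $Z\exp(-tf)$ has first-order part $l=l_1+\bar l_1-\theta g$. Its second-order part has mean
$$\langle\theta g+eG,\theta g+\bar eG\rangle-\theta\langle g,2\theta g+(e+\bar e)G\rangle+\theta^2\|g\|^2=\|G\|^2e\bar e.$$

For $\exp(tf)$ use (5). For the variable $e$, the term $\mathbf b_0$ is $w=\xi-k$, and $\mathbf b_1$ has mean $\omega+a\theta$. By (11) and conditional independence,
$$\mathbb E_0[wl]=-\omega-a\theta-e\langle k,G\rangle-\gamma\bar e.$$
The symmetric statements hold for $\bar e$ and $\bar w=\bar\xi-k$. All first-order terms have mean zero. Using $ef_e+\bar ef_{\bar e}=2f$, we obtain
$$\mathbb E_0[Z'/Z\mid\text{past}]=1+\|G\|^2e\bar e-\chi f-\gamma(\bar ef_e+ef_{\bar e})+\tfrac12\mathbb E_0(f_ew+f_{\bar e}\bar w)^2+\frac{\mathbb E_0f(w,\bar w)}t+O(d^3).$$

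By (3), the variables $(w\pm\bar w)/\sqrt2$ are uncorrelated with variances $(1-s)(\chi\pm\gamma)$. So the coefficient of $1/t$ is $\gamma/2-\gamma/2=0$. The coefficient of $e_\pm^2$ is
$$\frac{\pm\gamma}{2(1-s)}-(\chi\pm2\gamma)f_\pm+2(1-s)(\chi\pm\gamma)f_\pm^2=0,$$
and there is no $e_+e_-$ term. The expected ratio is therefore $1+O(d^3)$. By (9),
$$\mathbb E_0Z_{T\wedge\bar T}\le(1+o(1))Z_0\le K/n.$$

If both messages are central survivors, then $\Psi\bar\Psi\exp(Lf)\ge\exp(-K\ell^{2/3})$. So (14) gives
$$\mathbb P(\text{both messages are weak})\le n^{-1}\exp(-I+K\ell^{2/3}).\tag{16}$$

### 6.4 Conclusion

Take $M=\lfloor\sqrt n\exp(I-\ell^{3/4})\rfloor$. An error requires one of three events: the transmitted message is neither strong nor weak; some wrong message is strong; or the transmitted message and some wrong message are both weak.

By (13), (15), (16) and the union bound, the error probability is at most $\varepsilon-n^{-1/2}+o(n^{-1/2})$. Finally,
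$$\log M=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\bigl(\tfrac12+J(s)\bigr)\log n-o(\log n).$$
This completes the proof of Theorem 2. ∎
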